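\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Leg}{\mathit{Leg}_L}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title{\bf Dynamics on Lie algebroids and Lagrangian submanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
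\footnotetext{{\it Mathematics Subject Classification} (2020): 53D12, 53D17, 70G45, 70H03, 70H05.\\
{\it Key words and phrases}: symplectic Lie algebroids, Lagrangian submanifolds, complete lifts, Tulczyjew's triple, Euler-Lagrange equations, Hamilton equations, Atiyah algebroid.}}

\begin{abstract}
A theorem of de Le\'on, Marrero and Mart\'{\i}nez describes the Hamilton and Euler-Lagrange equations on a Lie algebroid by means of Lagrangian submanifolds of symplectic Lie algebroids. In this paper, we derive the whole theorem, for arbitrary Lie algebroids and possibly singular Lagrangians, from two identities. The first one gives a primitive of the complete lift of a symplectic section, which can be restricted to any submanifold without computation. The second one says that Tulczyjew's isomorphism and the canonical symplectic section add up to the derivative of the duality pairing. The description of the Lagrange-Poincar\'e and Hamilton-Poincar\'e equations is recovered as an application.
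\end{abstract}

\tableofcontents

\section{Introduction}

W.M. Tulczyjew \cite{Tul1,Tul2} showed that a Hamiltonian on $T^*M$ and a Lagrangian on $TM$ generate objects of the same kind, namely, Lagrangian submanifolds of $T(T^*M)$. Mechanics on a Lie algebroid $\tau:E\to M$ was proposed later by A. Weinstein \cite{W}, and E. Mart\'{\i}nez \cite{M1} gave it a symplectic form using the prolongations of P.J. Higgins and K. Mackenzie \cite{HM}. These two lines were joined by M. de Le\'on, J.C. Marrero and E. Mart\'{\i}nez \cite{LMM}. Their main result (Theorems 8.5--8.8 of \cite{LMM}, with the assertions that precede them) concerns the prolongations $\cL^{\tau}E$ and $\cL^{\tau^*}E$, and it has three parts:
\begin{itemize}
\item a Hamiltonian $H:E^*\to\R$ defines a Lagrangian submanifold $S_H$ of $\cL^{\tau^*}E$, whose admissible curves correspond to the solutions of the Hamilton equations;
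\item a Lagrangian $L:E\to\R$, regular or not, defines a Lagrangian submanifold $S_L$ of $\cL^{\tau^*}E$, whose admissible curves correspond to the solutions of the Euler-Lagrange equations;
\item for hyperregular $L$, the image of the Euler-Lagrange section is a Lagrangian submanifold of $\cL^\tau E$ with the same property, and the Legendre transformation carries it onto $S_L=S_H$.
\end{itemize}
Our aim is to give a short and self-contained proof of this result (Theorem \ref{main} below).

The laborious point in \cite{LMM} is that $S_L$ is Lagrangian. This is a condition in the second prolongation of $E$, whose rank is four times that of $E$. It is verified there by pulling back the complete lift of the Liouville section. For that purpose one finds the local expression of this lift, builds a basis adapted to the submanifold, computes its brackets and expands it in vertical and complete lifts (Example 6.7, Examples 7.5 and Proposition 7.8 of \cite{LMM}). A different computation is used for $S_H$, and two more give the Euler-Lagrange equations and the equality $S_L=S_H$, the last one through the inverse of the Hessian of $L$.

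We keep the idea of pulling back a primitive, but we change the primitive. For any symplectic section $\Omega$ one has
\begin{equation}\label{I}
\Omega^{\bc}=d\vartheta,\qquad \vartheta(a)(b,u)=\Omega(a,b).
\end{equation}
Since $\vartheta$ does not involve the tangent vector $u$, its restriction to a submanifold can be written down at once. This settles $S_H$. To treat $S_L$ we use the relation
\begin{equation}\label{II}
A_E(w)(b,u)+\Omega_E(w,(b,u'))=(u,u')\langle\cdot,\cdot\rangle
\end{equation}
between Tulczyjew's isomorphism $A_E$, the canonical symplectic section $\Omega_E$ and the duality pairing, which is proved by adding two formulas of three terms each. The same relation gives the Euler-Lagrange equations and the hyperregular case. Thus, no basis of the second prolongation adapted to $S_L$, no bracket of lifted sections and no Hessian is needed.

The ingredients have clear antecedents. For $E=TM$, (\ref{I}) and (\ref{II}) belong to Tulczyjew's calculus with the derivations $i_T$ and $d_T$ \cite{Tul1,Tul2}. The operator $d_T$ on Lie algebroids, and its compatibility with complete lifts, may be found in Mart\'{\i}nez \cite{M2}. K. Grabowska, J. Grabowski and P. Urba\'nski \cite{GGU} obtained the equations of motion from a triple which does not use prolongations, and M. J\'o\'zwikowski \cite{J} compared the two formalisms. The latter is the closest work as regards the equations of motion: it treats the Poincar\'e-Cartan $2$-section as a pull-back and derives the differential of the energy from that of $L$, and our Corollary \ref{cEL} is a form of that comparison. As regards the Lagrangian property, the extension to Lie affgebroids in \cite{IMPS} follows the constructions of \cite{LMM}, the second-order theory in \cite{AC} builds on its results, and \cite{GGMM} obtains a different statement, for principal bundles, by symplectic reduction. What we contribute is the reduction of the complete theorem to (\ref{I}) and (\ref{II}).

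The contents are arranged as follows. Section 2 collects the definitions. In Section 3 we prove (\ref{I}), and in Section 4 we turn it into a criterion for a submanifold to be Lagrangian. In Section 5 we introduce $A_E$ and we prove (\ref{II}) and two consequences. The main theorem is obtained in Section 6, and Section 7 specializes it to Atiyah algebroids. Apart from the elementary calculus on a Lie algebroid, the only result that we quote is the existence of prolongations \cite{HM}.

All the objects are smooth, and the summation convention is in force. We write $d$ for the differential of every Lie algebroid. Statements of \cite{LMM} are numbered as in the arXiv version.

\section{Lie algebroids and Mechanics}

\subsection{Prolongations and their morphisms}

Let $\pi:F\to N$ be a Lie algebroid of rank $r$, with bracket $\lcf\cdot,\cdot\rcf$ and anchor $\rho$. A {\it $k$-section} of $F$ is a section of $\wedge^kF^*$, and it is a {\it cocycle} if its differential vanishes. A vector bundle map between Lie algebroids is a {\it morphism} if its pull-back commutes with $d$.

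Consider a map $f:N'\to N$ for which the number
\begin{equation}\label{delta}
\delta=\dim\big(\rho(F_{f(x')})+Tf(T_{x'}N')\big)
\end{equation}
is independent of $x'\in N'$. This is the case if $f$ is a submersion. Then the spaces
\[
(\cL^fF)_{x'}=\{(b,u)\in F_{f(x')}\times T_{x'}N'\;/\;\rho(b)=Tf(u)\}
\]
form a vector bundle over $N'$ of rank $r+\dim N'-\delta$. By \cite[Section 1]{HM}, it is a Lie algebroid, {\it the prolongation of $F$ over $f$}, whose anchor is the second projection $\pr_2$ and for which the first projection $\pr_1:\cL^fF\to F$ is a morphism. So, if we put $\alpha^{\bv}=\pr_1^*\alpha$, we have
\begin{equation}\label{dprol}
dg(b,u)=u(g),\qquad d(\alpha^{\bv})=(d\alpha)^{\bv},
\end{equation}
for $g\in C^\infty(N')$ and any $k$-section $\alpha$ of $F$. The following standard fact (see \cite{HM}) provides all the morphisms that we will use.

\begin{lemma}\label{lmor}
Let $F'$ be a Lie algebroid with anchor $\rho'$ and $\Psi:F'\to\cL^fF$ be a vector bundle map over a map $\varphi$. If $\pr_1\circ\Psi$ is a morphism and $\pr_2\circ\Psi=T\varphi\circ\rho'$, then $\Psi$ is a morphism. In particular, the map
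\[
\cL\varphi:\cL^{f\circ\varphi}F\to\cL^fF,\qquad \cL\varphi(b,u)=(b,T\varphi(u)),
\]
is a morphism whenever both prolongations are defined.
\end{lemma}

\begin{proof}
By the second hypothesis, $\Psi^*d=d\Psi^*$ on functions $g$, and therefore on the $1$-sections $dg$. By the first one, the same is true on $\theta^{\bv}$, for $\theta\in\Gamma(F^*)$. These elements generate, locally, the algebra of $k$-sections of $\cL^fF$.
\end{proof}

A curve $w$ in $F$ is {\it admissible} if $\rho\circ w$ is the velocity of $\pi\circ w$. For $F=\cL^fE$, this means that the second component of $w$ is a tangent lift.

A {\it symplectic section} of $F$ is a nondegenerate $2$-cocycle $\Omega$, and the pair $(F,\Omega)$ is then a {\it symplectic Lie algebroid}.

\subsection{The Hamiltonian formalism}

From now on, $\tau:E\to M$ is a Lie algebroid of rank $n$, with $\dim M=m$, and $\tau^*:E^*\to M$ is the dual bundle. We take local coordinates $(x^i)$ on $M$ and a local basis $\{e_\alpha\}$ of sections, with dual basis $\{e^\alpha\}$. The fibre coordinates on $E$ and $E^*$ are $y^\alpha$ and $y_\alpha$, and
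\[
\rho(e_\alpha)=\rho^i_\alpha\pd{}{x^i},\qquad \lcf e_\alpha,e_\beta\rcf=C_{\alpha\beta}^\gamma e_\gamma,\qquad de^\gamma(e_\alpha,e_\beta)=-C_{\alpha\beta}^\gamma .
\]

We abbreviate $P=\cL^{\tau^*}E$. A point of $P$ is a pair $w=(a,v)$, with $a\in E_x$, $v\in T_\mu E^*$, $\mu\in E^*_x$ and $T\tau^*(v)=\rho(a)$. Its coordinates are $x^i$, $\mu_\alpha=y_\alpha(\mu)$, $a^\alpha=y^\alpha(a)$ and $v_\alpha=v(y_\alpha)$. There are two vector bundle projections
\[
p:P\to E^*,\quad p(w)=\mu,\qquad\qquad q:P\to E,\quad q(w)=a,
\]
and $\tau^*\circ p=\tau\circ q$. The Lie algebroid structure is carried by $p$.

The {\it Liouville section} of $P$ is given by $\lambda_E(\mu)(b,u')=\mu(b)$, and the {\it canonical symplectic section} is $\Omega_E=-d\lambda_E$. Since $\lambda_E=y_\alpha(e^\alpha)^{\bv}$, we obtain from (\ref{dprol}) that
\begin{equation}\label{Omega}
\Omega_E(w,(b,u'))=a^\alpha u'(y_\alpha)-v_\alpha b^\alpha-\mu_\alpha\,de^\alpha(a,b),
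\end{equation}
for $w=(a,v)$ and $(b,u')$ in $P_\mu$. If this vanishes for all $(b,u')$, then $a=0$ (take $b=0$) and, afterwards, $v=0$. Thus, $\Omega_E$ is indeed symplectic.

For $H\in C^\infty(E^*)$, the {\it Hamiltonian section} $\xi_H$ is defined by $i_{\xi_H}\Omega_E=dH$. By (\ref{Omega}), its image $S_H=\xi_H(E^*)$ has the equations
\begin{equation}\label{SH}
a^\alpha=\pd{H}{y_\alpha},\qquad v_\alpha=-\rho^i_\alpha\pd{H}{x^i}-C^\gamma_{\alpha\beta}\,\mu_\gamma a^\beta .
\end{equation}
The {\it solutions of the Hamilton equations} are the integral curves of the vector field $\pr_2\circ\xi_H$ on $E^*$.

\subsection{The Lagrangian formalism}

For $L\in C^\infty(E)$, the {\it Legendre transformation} $\Leg:E\to E^*$ and the {\it energy} $E_L$ are given by
\[
\langle \Leg(a),b\rangle=\frac{d}{dt}\Big|_{t=0}L(a+tb),\qquad E_L(a)=\langle\Leg(a),a\rangle-L(a).
\]
The {\it Poincar\'e-Cartan sections} of $\cL^\tau E$ are $\theta_L(a)(b,u)=\langle\Leg(a),b\rangle$ and $\omega_L=-d\theta_L$. By Lemma \ref{lmor}, $\Phi=\cL\Leg:\cL^\tau E\to P$ is a morphism. As $\theta_L=\Phi^*\lambda_E$ by definition, it follows that
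\begin{equation}\label{omegaL}
\omega_L=\Phi^*\Omega_E .
\end{equation}
A curve $\gamma$ in $E$ is a {\it solution of the Euler-Lagrange equations} if, for all $t$,
\begin{equation}\label{EL}
(\gamma,\dot\gamma)\in\cL^\tau E\qquad\text{and}\qquad i_{(\gamma,\dot\gamma)}\omega_L=dE_L(\gamma).
\end{equation}

The Lagrangian is {\it hyperregular} if $\Leg$ is a diffeomorphism. Then $\Phi$ is an isomorphism and $\omega_L$ is symplectic. In this case, the {\it Euler-Lagrange section} $\xi_L$ is defined by $i_{\xi_L}\omega_L=dE_L$, and we put $S_{\xi_L}=\xi_L(E)$.

\section{A primitive for the complete lift of a symplectic section}

We return to a general Lie algebroid $\pi:F\to N$ and we recall the usual lifts \cite{GU,M1,LMM}. A function $f$ on $N$ has the lifts $f^v=f\circ\pi$ and $f^c(a)=\rho(a)(f)$, and a $1$-section $\theta$ defines a linear function $\hat\theta$ on $F$. A section $X$ defines two vector fields $X^v$ and $X^c$ on $F$, which project onto $0$ and $\rho(X)$, respectively, and satisfy
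\[
X^v(\hat\theta)=\theta(X)^v,\qquad X^c(\hat\theta)=\big(i_Xd\theta+d(\theta(X))\big)^{\wedge}.
\]
The sections $X^{\bv}=(0,X^v)$ and $X^{\bc}=(X\circ\pi,X^c)$, for $X$ in a local basis of $\Gamma(F)$, form a local basis of $\Gamma(\cL^\pi F)$. So, given a $2$-section $\Omega$ of $F$, there is at most one $2$-section $\Omega^{\bc}$ of $\cL^\pi F$ such that
\begin{equation}\label{clift}
\begin{gathered}
\Omega^{\bc}(X^{\bc},Y^{\bc})=\Omega(X,Y)^c,\qquad \Omega^{\bc}(X^{\bv},Y^{\bc})=\Omega(X,Y)^v,\\
\Omega^{\bc}(X^{\bv},Y^{\bv})=0,
\end{gathered}
\end{equation}
for all $X,Y\in\Gamma(F)$. It is the {\it complete lift} of $\Omega$. Its existence is part of the next proposition.

If $\alpha$ is a $k$-section of $F$, we define a $(k-1)$-section $\iota\alpha$ of $\cL^\pi F$ by
\[
(\iota\alpha)(a)\big((b_1,u_1),\dots,(b_{k-1},u_{k-1})\big)=\alpha(a,b_1,\dots,b_{k-1}),
\]
with $\iota\alpha=0$ for $k=0$, and we put $D=d\iota+\iota d$. These are the operators $i_T$ and $d_T$ of \cite{M2}. We have $\iota(\alpha\wedge\beta)=\iota\alpha\wedge\beta^{\bv}+(-1)^k\alpha^{\bv}\wedge\iota\beta$. Together with (\ref{dprol}) and the Leibniz rule for $d$, this gives
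\begin{equation}\label{Leibniz}
D(\alpha\wedge\beta)=D\alpha\wedge\beta^{\bv}+\alpha^{\bv}\wedge D\beta .
\end{equation}
In degrees zero and one, the definition reads
\begin{equation}\label{Dlow}
Df=f^c,\qquad (D\theta)(a)(b,u)=u(\hat\theta)+d\theta(a,b).
\end{equation}

\begin{proposition}\label{pD}
For every $2$-section $\Omega$ of $F$, we have $\Omega^{\bc}=D\Omega$.
\end{proposition}

\begin{proof}
For a $1$-section $\theta$, (\ref{Dlow}) gives $D\theta(X^{\bv})=\theta(X)^v$ and
\[
D\theta(X^{\bc})(a)=d\theta(X,a)+\rho(a)(\theta(X))+d\theta(a,X)=\theta(X)^c(a).
\]
Moreover, $\theta^{\bv}(X^{\bv})=0$ and $\theta^{\bv}(X^{\bc})=\theta(X)^v$. The statement is local and additive, so we may assume that $\Omega=\theta\wedge\eta$. Then $D\Omega=D\theta\wedge\eta^{\bv}+\theta^{\bv}\wedge D\eta$, by (\ref{Leibniz}). Substituting the four values above and using $(fg)^c=f^cg^v+f^vg^c$, we get the three equalities (\ref{clift}).
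\end{proof}

\begin{theorem}\label{tI}
Let $(F,\Omega)$ be a symplectic Lie algebroid and $\vartheta$ be the $1$-section of $\cL^\pi F$ given by $\vartheta(a)(b,u)=\Omega(a,b)$. Then $\Omega^{\bc}=d\vartheta$, and $\Omega^{\bc}$ is symplectic.
\end{theorem}

\begin{proof}
Since $\vartheta=\iota\Omega$ and $d\Omega=0$, Proposition \ref{pD} gives $\Omega^{\bc}=d\vartheta$. In particular, $\Omega^{\bc}$ is a cocycle. By (\ref{clift}), its matrix in a basis of vertical and complete lifts has the form $\left(\begin{smallmatrix}0&W\\ W&*\end{smallmatrix}\right)$, where $W$ is the matrix of $\Omega$. Hence it is nondegenerate.
\end{proof}

\section{A criterion for Lagrangian submanifolds}

Let $(F,\Omega)$ be a symplectic Lie algebroid of rank $r$, $i:S\to F$ be a submanifold and $\pi^S=\pi\circ i$. Suppose that the number $\delta$ in (\ref{delta}) is constant for the map $\pi^S$. By Lemma \ref{lmor}, $\cL i:\cL^{\pi^S}F\to\cL^\pi F$ is then the inclusion of a Lie subalgebroid.

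\begin{definition}[{\cite[Definition 8.1]{LMM}}]
$S$ is a {\it Lagrangian submanifold} of $(F,\Omega)$ if $\delta$ is constant and each fibre of $\cL^{\pi^S}F$ is a Lagrangian subspace of the corresponding fibre of $(\cL^\pi F,\Omega^{\bc})$.
\end{definition}

We denote by $\vartheta_S=(\cL i)^*\vartheta$ the restriction of $\vartheta$. It is given by the same formula, $\vartheta_S(a)(b,u)=\Omega(a,b)$.

\begin{proposition}\label{pcrit}
If $\delta$ is constant, then $S$ is Lagrangian if and only if $\dim S=\delta$ and $\vartheta_S$ is a cocycle.
\end{proposition}

\begin{proof}
The ranks of $\cL^{\pi^S}F$ and $\cL^\pi F$ are $r+\dim S-\delta$ and $2r$, and $(\cL i)^*\Omega^{\bc}=d\vartheta_S$ by Theorem \ref{tI}.
\end{proof}

\begin{corollary}\label{csec}
For $X\in\Gamma(F)$, the submanifold $S=X(N)$ is Lagrangian if and only if $i_X\Omega$ is a cocycle.
\end{corollary}

\begin{proof}
As $\pi^S$ is a diffeomorphism, $\delta=\dim N=\dim S$ and $\pr_1:\cL^{\pi^S}F\to F$ is an isomorphism. Finally, $\vartheta_S=\pr_1^*(i_X\Omega)$.
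\end{proof}

\section{Tulczyjew's isomorphism and the canonical symplectic section}

We first recall the definition of the isomorphism $A_E$ of \cite[Sections 4 and 5]{LMM}. The {\it canonical involution} of $\cL^\tau E$ sends $(b,u)\in(\cL^\tau E)_a$ to $(a,\bar u)$, where $\bar u\in T_bE$ is characterized by
\begin{equation}\label{sigma}
T\tau(\bar u)=\rho(a),\qquad \bar u(\hat\theta)=u(\hat\theta)+d\theta(a,b)\quad\text{for all }\theta\in\Gamma(E^*).
\end{equation}
Such a vector exists. In fact, the first condition and the second one for $\theta=e^\alpha$ determine $\bar u$. Then, for $\theta=\theta_\alpha e^\alpha$, (\ref{Leibniz}) and (\ref{Dlow}) give
\[
\bar u(\hat\theta)=\rho(a)(\theta_\alpha)\,b^\alpha+\theta_\alpha\,De^\alpha(b,u)=D\theta(b,u),
\]
which is the required value.

Now, regard the pairing $\langle\cdot,\cdot\rangle=y_\alpha y^\alpha$ as a function on $E\times_ME^*$. If $w=(a,v)\in P_\mu$, then $(\bar u,v)$ is tangent to $E\times_ME^*$ at $(b,\mu)$, because both vectors project onto $\rho(a)$. One defines $A_E(w)\in(\cL^\tau E)^*_a$ by $A_E(w)(b,u)=(\bar u,v)\langle\cdot,\cdot\rangle$. Using (\ref{sigma}), this is
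\begin{equation}\label{AE}
A_E(w)(b,u)=\mu_\alpha u(y^\alpha)+v_\alpha b^\alpha+\mu_\alpha\,de^\alpha(a,b).
\end{equation}
In the linear coordinates $u(y^\alpha)$, $b^\alpha$ of $(\cL^\tau E)_a$, the components of $A_E(w)$ are $\mu_\alpha$ and $v_\alpha+C^\gamma_{\alpha\beta}\mu_\gamma a^\beta$. Therefore, $A_E$ is an isomorphism from the vector bundle $q:P\to E$ onto $(\cL^\tau E)^*\to E$.

\begin{theorem}\label{tII}
If $w=(a,v)\in P_\mu$, $(b,u)\in(\cL^\tau E)_a$ and $(b,u')\in P_\mu$, then
\begin{equation}\label{key}
A_E(w)(b,u)+\Omega_E(w,(b,u'))=(u,u')\langle\cdot,\cdot\rangle .
\end{equation}
\end{theorem}

\begin{proof}
The sum of (\ref{AE}) and (\ref{Omega}) is $\mu_\alpha u(y^\alpha)+a^\alpha u'(y_\alpha)$.
\end{proof}

\begin{remark}
For the standard Lie algebroid $E=TM$, (\ref{key}) is the classical relation $(v_i\,dx^i+\mu_i\,da^i)+(a^id\mu_i-v_i\,dx^i)=d(\mu_ia^i)$ between the two Liouville forms of $T(T^*M)$ (see \cite{Tul1,Tul2}).
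\end{remark}

We will apply (\ref{key}) twice. The first time, $u$ and $u'$ are the two projections of a vector tangent to $P$.

\begin{corollary}\label{cq}
Let $Y:E\to P$ be a section of $q$. Then $S=Y(E)$ is a Lagrangian submanifold of $(P,\Omega_E)$ if and only if $A_E\circ Y$ is a $1$-cocycle of $\cL^\tau E$.
\end{corollary}

\begin{proof}
The restriction $q^S:S\to E$ is a diffeomorphism, so $\tau^*\circ p^S=\tau\circ q^S$ is a submersion. Since the image of the anchor of $P$ contains $\ker T\tau^*$, it follows that $\delta=\dim E^*=m+n=\dim S$.

An element of $(\cL^{p^S}P)_w$ is a pair $((b,u'),U)$, with $U\in T_wS$, $u'=Tp(U)$ and $T\tau^*(u')=\rho(b)$. Put $u=Tq(U)$. Then $T\tau(u)=\rho(b)$, and we may define
\[
\Psi:\cL^{p^S}P\to\cL^\tau E,\qquad \Psi((b,u'),U)=(b,u).
\]
This map covers $q^S$ and it is a morphism by Lemma \ref{lmor}, because $\pr_1\circ\Psi=\pr_1\circ\pr_1$. It is injective on the fibres, since $u$ determines $U$ and $U$ determines $u'$. Both ranks being $2n$, it is an isomorphism.

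Let $\kappa\in C^\infty(S)$ be the function $\kappa(w)=\langle p(w),q(w)\rangle$. The right-hand side of (\ref{key}) is $U(\kappa)$, so (\ref{key}) says that
\begin{equation}\label{thetaS}
\Psi^*(A_E\circ Y)+\vartheta_S=d\kappa .
\end{equation}
Thus, $d\vartheta_S=-\Psi^*d(A_E\circ Y)$, and Proposition \ref{pcrit} applies.
\end{proof}

The second time, $u'$ is the image of $u$ under the Legendre transformation.

\begin{corollary}\label{cEL}
Let $L\in C^\infty(E)$ and let $\xi\in(\cL^\tau E)_a$ be such that $\pr_1(\xi)=a$. Then
\begin{equation}\label{ELid}
i_\xi\omega_L-dE_L(a)=dL(a)-A_E(\Phi(\xi)).
\end{equation}
\end{corollary}

\begin{proof}
Given $(b,u)\in(\cL^\tau E)_a$, take $w=\Phi(\xi)$ and $(b,u')=\Phi(b,u)$ in (\ref{key}). By (\ref{omegaL}), the second term on the left is $\omega_L(\xi,(b,u))$. The right-hand side is the derivative along $u$ of the function $a\mapsto\langle\Leg(a),a\rangle$, which is $E_L+L$.
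\end{proof}

\section{The Euler-Lagrange (Hamilton) equations as Lagrangian submanifolds}

For $L\in C^\infty(E)$, we consider the section $s_L=A_E^{-1}\circ dL$ of $q$ and its image $S_L=s_L(E)$. By (\ref{AE}), the equations of $S_L$ are
\begin{equation}\label{SL}
\mu_\alpha=\pd{L}{y^\alpha},\qquad v_\alpha=\rho^i_\alpha\pd{L}{x^i}-C^\gamma_{\alpha\beta}\,\mu_\gamma a^\beta .
\end{equation}
The first group says that $p\circ s_L=\Leg$. Note that composition with $\xi_H$, $s_L$ or $\xi_L$ is a bijection from the curves in $E^*$ or $E$ onto the curves in $S_H$, $S_L$ or $S_{\xi_L}$, because these maps are sections.

\begin{theorem}[de Le\'on, Marrero and Mart\'{\i}nez \cite{LMM}]\label{main}
Let $E$ be a Lie algebroid.
\begin{enumerate}
\item[(i)] For every $H\in C^\infty(E^*)$, $S_H$ is a Lagrangian submanifold of $(\cL^{\tau^*}E,\Omega_E)$. A curve $c$ in $E^*$ solves the Hamilton equations if and only if $\xi_H\circ c$ is admissible.
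\item[(ii)] For every $L\in C^\infty(E)$, $S_L$ is a Lagrangian submanifold of $(\cL^{\tau^*}E,\Omega_E)$. A curve $\gamma$ in $E$ solves the Euler-Lagrange equations if and only if $s_L\circ\gamma$ is admissible.
\item[(iii)] If $L$ is hyperregular, $S_{\xi_L}$ is a Lagrangian submanifold of $(\cL^\tau E,\omega_L)$. A curve $\gamma$ in $E$ solves the Euler-Lagrange equations if and only if $\xi_L\circ\gamma$ is admissible. Moreover, for $H=E_L\circ\Leg^{-1}$,
\[
\cL\Leg(S_{\xi_L})=S_L=S_H .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Since $i_{\xi_H}\Omega_E=dH$ is a cocycle, $S_H$ is Lagrangian by Corollary \ref{csec}. The admissibility of $\xi_H\circ c$ means that $\pr_2\circ\xi_H\circ c=\dot c$, and these are the Hamilton equations.

$(ii)$ Since $A_E\circ s_L=dL$ is a cocycle, $S_L$ is Lagrangian by Corollary \ref{cq}. The curve $s_L\circ\gamma$ has first component $\gamma$ and base curve $\Leg\circ\gamma$. So, it is admissible if and only if
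\[
s_L(\gamma)=(\gamma,T\Leg(\dot\gamma)).
\]
The pair on the right belongs to $P$ exactly when $(\gamma,\dot\gamma)\in\cL^\tau E$, because $\tau^*\circ\Leg=\tau$, and then it equals $\Phi(\gamma,\dot\gamma)$. Thus, admissibility amounts to $(\gamma,\dot\gamma)\in\cL^\tau E$ and $A_E(\Phi(\gamma,\dot\gamma))=dL(\gamma)$. By (\ref{ELid}), these conditions are equivalent to (\ref{EL}).

$(iii)$ Since $i_{\xi_L}\omega_L=dE_L$ is a cocycle, $S_{\xi_L}$ is Lagrangian by Corollary \ref{csec}. The map $\xi=\Phi^{-1}\circ s_L$ is a section of $\cL^\tau E$, because $p\circ s_L=\Leg$, and $\pr_1(\xi(a))=a$. The right-hand side of (\ref{ELid}) vanishes for $\xi(a)$, and hence $\xi=\xi_L$. On the other hand, the isomorphism $\Phi$ satisfies $\Phi^*\Omega_E=\omega_L$ and $\Phi^*dH=dE_L$, so it relates $\xi_L$ to $\xi_H$. We conclude that
\[
s_L=\Phi\circ\xi_L=\xi_H\circ\Leg ,
\]
which gives the equality of the three submanifolds. Finally, an isomorphism of Lie algebroids preserves admissibility. Therefore, $\xi_L\circ\gamma$ is admissible if and only if $s_L\circ\gamma$ is, and we may use $(ii)$.
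\end{proof}

\begin{remark}\label{rloc}
A curve in $P$ is admissible if and only if $dx^i/dt=\rho^i_\alpha a^\alpha$ and $d\mu_\alpha/dt=v_\alpha$. Inserting these conditions in (\ref{SH}) and (\ref{SL}), one finds the usual local form of the Hamilton and Euler-Lagrange equations. For instance, the latter are
\[
\frac{dx^i}{dt}=\rho^i_\alpha y^\alpha,\qquad \frac{d}{dt}\pd{L}{y^\alpha}=\rho^i_\alpha\pd{L}{x^i}-C^\gamma_{\alpha\beta}\,y^\beta\pd{L}{y^\gamma}.
\]
\end{remark}

\begin{remark}
On $S_H$, the section $\vartheta_S$ is the differential of $H\circ p$. On $S_L$, by (\ref{thetaS}), it is the differential of $\langle p,q\rangle-L\circ q$, the generalized energy of implicit Lagrangian systems (see \cite{YM}). We also note that Corollaries \ref{csec} and \ref{cq} are the equivalences in Propositions 7.6 and 7.8 of \cite{LMM}.
\end{remark}

\section{An application: Atiyah algebroids and Lagrange (Hamilton)-Poincar\'e equations}

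Let $Q\to M$ be a left principal $G$-bundle and $E=TQ/G$ be its Atiyah algebroid, whose sections are the invariant vector fields on $Q$. Then $E^*=T^*Q/G$, and $P$ is again an Atiyah algebroid \cite[Section 9.1]{LMM}. To see this, map $U\in T(T^*Q)$ to the pair formed by the class in $TQ/G$ of its projection to $TQ$ and by its projection to $T(T^*Q/G)$. This defines a $G$-invariant map $T(T^*Q)\to P$, which is a morphism by Lemma \ref{lmor}. An element of its kernel is tangent to an orbit and projects onto zero in $TQ$, so it vanishes, the action on $Q$ being free. As the ranks agree, we obtain an isomorphism $T(T^*Q)/G\cong P$.

Now, fix a principal connection and a local trivialization of $Q$. Let $\{\xi_a\}$ be a basis of the Lie algebra, with structure constants $c^c_{ab}$ and left-invariant vector fields $\xi^L_a$, and let $\mathcal A^a_i$ be the components of the connection. The sections $e_i=\partial/\partial x^i-\mathcal A^a_i\xi^L_a$ and $e_a=\xi^L_a$ form a local basis of $\Gamma(E)$. We have $\rho(e_i)=\partial/\partial x^i$, $\rho(e_a)=0$ and
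\[
\lcf e_i,e_j\rcf=-\mathcal B^c_{ij}e_c,\qquad \lcf e_i,e_a\rcf=c^c_{ab}\mathcal A^b_ie_c,\qquad \lcf e_a,e_b\rcf=c^c_{ab}e_c,
\]
where $\mathcal B^c_{ij}=\partial_i\mathcal A^c_j-\partial_j\mathcal A^c_i-c^c_{ab}\mathcal A^a_i\mathcal A^b_j$ is the curvature. Write $(\dot x^i,\eta^a)$ for the coordinates $a^\alpha$ on $P$ and $(\dot\mu_i,\dot\mu_a)$ for the coordinates $v_\alpha$. Substituting the structure functions in (\ref{SL}) and (\ref{SH}), we deduce the following result.

\begin{corollary}
For $l\in C^\infty(TQ/G)$, the Lagrangian submanifold $S_l$ of $T(T^*Q)/G$ is defined by $\mu_i=\partial l/\partial\dot x^i$, $\mu_a=\partial l/\partial\eta^a$ and
\begin{equation}\label{LP}
\dot\mu_i=\pd{l}{x^i}+\big(\mathcal B^c_{ij}\dot x^j-c^c_{ab}\mathcal A^b_i\eta^a\big)\mu_c,\qquad
\dot\mu_a=c^c_{ab}\big(\mathcal A^b_i\dot x^i-\eta^b\big)\mu_c .
\end{equation}
For $h\in C^\infty(T^*Q/G)$, the Lagrangian submanifold $S_h$ is defined by $\dot x^i=\partial h/\partial\mu_i$, $\eta^a=\partial h/\partial\mu_a$ and (\ref{LP}), with $-\partial h/\partial x^i$ in place of $\partial l/\partial x^i$.
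\end{corollary}

By Remark \ref{rloc}, the dots are time derivatives along admissible curves. The two systems are then the Lagrange-Poincar\'e equations \cite{CMR} and the Hamilton-Poincar\'e equations \cite{CMPR}, respectively.

\end{document}
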